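\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Minimal matroids by double counting]{The Ehrhart Polynomial of Minimal Matroids by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ferroni's formula for the Ehrhart polynomial of a
minimal matroid, and of the positivity of its coefficients. The proof is one
double count of lattice points in a product of two simplices, followed by a
telescoping sum. It uses no summation identity for binomial coefficients.
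\end{abstract}

\maketitle

\section{Introduction}

De Loera, Haws and K\"oppe \cite{deloera} conjectured that the Ehrhart
polynomial $i(M,t)$ of the base polytope $\mathscr{P}(M)$ of a matroid $M$
always has positive coefficients. This is false in general
\cite{notpositive}, but it holds for many families, and the minimal matroids
were among the first to be settled.

Let $1\leq k\leq n-1$. By a theorem of Dinolt \cite{dinolt} and Murty
\cite{murty}, a connected matroid of rank $k$ on $n$ elements has at least
$k(n-k)+1$ bases, and up to isomorphism exactly one such matroid attains the
bound. It is the \emph{minimal matroid} $T_{k,n}$. Write
$D_{k,n}(t)=i(T_{k,n},t)$. Our aim is a simpler proof of the main theorem of
\cite{ferroni}.

\begin{teo}[Ferroni]\label{main}
For $1\leq k\leq n-1$,
\begin{equation}\label{formula}
D_{k,n}(t)=\frac{1}{\binom{n-1}{k-1}}\binom{t+n-k}{n-k}
\sum_{j=0}^{k-1}\binom{n-k-1+j}{j}\binom{t+j}{j}.
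\end{equation}
The coefficients of $t,t^2,\ldots,t^{n-1}$ in $D_{k,n}(t-1)$ are positive,
and its constant term is zero. All $n$ coefficients of $D_{k,n}(t)$ are
positive.
\end{teo}

Ferroni first writes $D_{k,n}(t)$ as a sum with upper limit $t$. He turns this
sum into \eqref{formula} in two lemmas, each of which applies Vandermonde's
identity, trinomial revision and the hockey-stick identity. Fan and Li
\cite{fanli} recover \eqref{formula} from their count for Schubert matroids,
which again gives a sum with upper limit $t$ that has to be converted. Hanely
et al.\ \cite{panhandle} compute the Ehrhart polynomials of the larger class
of panhandle matroids.

Other approaches use the fact that $\mathscr{P}(T_{k,n})$ is equivalent to the
order polytope of a fence poset with two arms \cite{knauer}, that is, of a hook
shape. Nonnegativity of the coefficients then follows from a result of Fomin and
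Kirillov \cite{fk} in Schubert calculus. It also follows from the theorem of
Ferroni, Morales and Panova \cite{fmp} on skew shapes, proved with Kreweras's
determinant. Kahane \cite{kahane} interprets the coefficients for all fences by a
permutation statistic, and Huang \cite{huang} gives a second proof of that
result. Li and Shao \cite{lishao} prove Ehrhart positivity for all
series-parallel matroids.

The proof below rests on one observation. Take a dilated product of two standard
simplices, of dimensions $j$ and $c$, and cut it by the hyperplane on which the
two coordinate sums agree. Then the numbers of lattice points strictly on the
two sides are exactly in the ratio $c:j$, whatever the dilation. This gives a
first-order recurrence in the rank, and the recurrence telescopes to
\eqref{formula}. The recurrence is also a special case of one of Kahane's; see
Remark~\ref{credit}. Our contribution is to obtain it from a double count of a
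few lines.

Sections~\ref{sec:polytope} and~\ref{sec:ehrhart} contain the whole proof of
Theorem~\ref{main}. The only enumerative fact that they assume is that a dilated
simplex $\{y\in\R^m_{\geq0}:y_1+\cdots+y_m\leq t\}$ has $\binom{t+m}{m}$
lattice points. For completeness, Sections~\ref{sec:hstar} and~\ref{sec:relax}
derive the two companion results of \cite{ferroni}, on $h^*$-polynomials and on
relaxations. We claim no novelty for those two sections.

\section{The polytope of a minimal matroid}\label{sec:polytope}

Throughout, $c=n-k\geq1$ and $\N=\{0,1,2,\ldots\}$. We write $|y|$ for the sum
of the coordinates of a vector $y$.

As in \cite{ferroni}, take a path with edges $1,\ldots,k$ and join its two ends
by $c$ parallel edges $k+1,\ldots,n$. The spanning trees of this graph are
\[
[k]=\{1,\ldots,k\}\qquad\text{and}\qquad
([k]\smallsetminus\{i\})\cup\{k+\ell\}\quad(1\leq i\leq k,\ 1\leq \ell\leq c).
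\]
Its cycle matroid is connected and has $kc+1$ bases, so it is $T_{k,n}$.

\begin{lema}\label{coordinates}
For $t\in\N$, the change of coordinates
\[
y=(t-x_1,\ldots,t-x_k),\qquad z=(x_{k+1},\ldots,x_n)
\]
is a bijection on $\mathbb{Z}^n$ and carries $t\mathscr{P}(T_{k,n})$ onto
$\{(y,z)\in\R^k_{\geq0}\times\R^c_{\geq0}:|y|=|z|\leq t\}$.
\end{lema}

\begin{proof}
The first claim is clear. The vertices of $t\mathscr{P}(T_{k,n})$ go to the
origin and to the points $(te_i,te_\ell)$, which all lie in the stated convex
set. Conversely, a point of that set with $|y|=|z|=s>0$ equals
\[
\sum_{i,\ell}\frac{y_iz_\ell}{st}\,(te_i,te_\ell).
\]
The weights are nonnegative and add up to $s/t\leq1$, and the remaining weight
can be put on the origin.
\end{proof}

\section{Computing the Ehrhart polynomial of $T_{k,n}$}\label{sec:ehrhart}

Fix $t\in\N$. For $j\geq0$ let
\[
\Pi_j=\{(y,z)\in\N^j\times\N^c:|y|\leq t,\ |z|\leq t\},
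\qquad\text{so that}\qquad
\#\Pi_j=\binom{t+j}{j}\binom{t+c}{c}.
\]
(For $j=0$ the vector $y$ is empty and $|y|=0$.) Split $\Pi_j$ into three sets
$L_j$, $E_j$, $G_j$, according to whether $|y|$ is less than, equal to, or
greater than $|z|$. Lemma~\ref{coordinates} says that $D_{k,n}(t)=\#E_k$.

\begin{lema}\label{ratio}
For every $j\geq0$ we have $j\cdot\#L_j=c\cdot\#G_j$.
\end{lema}

\begin{proof}
Fix $i\in\{1,\ldots,j\}$, and map $L_j$ to $E_j$ by raising the coordinate $y_i$
until $|y|=|z|$. A point $(y,z)\in E_j$ has exactly $y_i$ preimages, obtained by
lowering that coordinate by $1,2,\ldots,y_i$. Hence
$\#L_j=\sum_{(y,z)\in E_j}y_i$. Summing over $i$, and then repeating the
argument with the roles of $y$ and $z$ exchanged, we get
\[
j\cdot\#L_j=\sum_{(y,z)\in E_j}|y|,\qquad\qquad
c\cdot\#G_j=\sum_{(y,z)\in E_j}|z|.
\]
The two sums are equal, because $|y|=|z|$ on $E_j$.
\end{proof}

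\begin{proof}[Proof of Theorem~\ref{main}]
Deleting the last coordinate of $y$ is a bijection from $E_{j+1}$ to
$L_j\cup E_j$, so $\#L_j=\#E_{j+1}-\#E_j$. Together with Lemma~\ref{ratio},
this gives
\begin{equation}\label{recurrence}
c\cdot\#\Pi_j=c\cdot\#E_j+(j+c)\cdot\#L_j=(j+c)\cdot\#E_{j+1}-j\cdot\#E_j.
\end{equation}
Multiply by $\frac{(j+c-1)!}{j!\,c!}$ to obtain
\[
\binom{c-1+j}{j}\,\#\Pi_j=\binom{j+c}{c}\,\#E_{j+1}-\binom{j+c-1}{c}\,\#E_j.
\]
Now sum over $j=0,\ldots,k-1$. Since $\binom{c-1}{c}=0$, the right side
telescopes to
\[
\binom{k-1+c}{c}\,\#E_k=\binom{n-1}{k-1}D_{k,n}(t).
\]
Substituting the value of $\#\Pi_j$ on the left side gives \eqref{formula}.

For positivity, replace $t$ by $t-1$ in \eqref{formula}. If $m\geq1$, then
$\binom{t-1+m}{m}=t(t+1)\cdots(t+m-1)/m!$ has positive coefficients in degrees
$1,\ldots,m$ and no other terms. So the factor $\binom{t-1+c}{c}$ has positive
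coefficients exactly in degrees $1,\ldots,c$. The sum over $j$, whose first term
is $1$, has positive coefficients exactly in degrees $0,\ldots,k-1$. Therefore
$D_{k,n}(t-1)=\sum_{m=1}^{n-1}\alpha_mt^m$ with every $\alpha_m>0$, and
$D_{k,n}(t)=\sum_{m=1}^{n-1}\alpha_m(t+1)^m$ has positive coefficients in all
degrees $0,\ldots,n-1$.
\end{proof}

\begin{obs}
The proof explains the shape of \eqref{formula}. By \eqref{recurrence},
$\#E_{j+1}$ is a weighted average of $\#E_j$ and $\#\Pi_j$. Thus $D_{k,n}$ is a
convex combination of Ehrhart polynomials of products of two simplices, of
dimensions $j$ and $n-k$ for $0\leq j\leq k-1$. The factor
$\binom{t+n-k}{n-k}$ comes from the simplex that all these products share.
\end{obs}

\begin{obs}\label{credit}
Two earlier results are close to this argument, although it uses neither.
Kahane \cite[Section 3]{kahane} gives a recurrence for the generating polynomial
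of his statistic on a fence, and proves that this polynomial is the order
polynomial. For a fence with $c$ ascent elements followed by $j$ descent
elements, his recurrence reduces to \eqref{recurrence} after a shift of $t$ and
one binomial summation. His identification of the two polynomials depends on the
formula of \cite{fmp} for the linear coefficient and on an expansion of the order
polynomial over decompositions of the poset. Secondly, the equality
$\#E_{j+1}=\sum_{(y,z)\in E_j}(y_i+1)$, implicit above, counts the lattice
points of a series extension as a weighted sum over those of the original
matroid. Li and Shao \cite{lishao} use weighted counts of this kind
systematically.
\end{obs}

\section{The $h^*$-polynomial}\label{sec:hstar}

Since $D_{k,n}$ has degree $n-1$, the $h^*$-polynomial of $T_{k,n}$ is
$h^*(x)=(1-x)^n\sum_{t\geq0}D_{k,n}(t)x^t$. The next result is from
\cite{ferroni}; see also \cite{knauer}.

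\begin{prop}
We have $h^*(x)=\sum_{i}\binom{k-1}{i}\binom{n-k-1}{i}x^i$. All its roots are
real, so its coefficients are log-concave and unimodal.
\end{prop}

\begin{proof}
Put $a=k-1$ and $b=c-1$. Sorting the points of $E_k$ by $s=|y|$ gives
$D_{k,n}(t)=\sum_{s=0}^t\binom{s+a}{a}\binom{s+b}{b}$. Hence, by Leibniz's rule,
\[
h^*(x)=\frac{(1-x)^{a+b+1}}{a!}\,\frac{d^a}{dx^a}\,\frac{x^a}{(1-x)^{b+1}}
=\sum_{j=0}^a\binom{a}{j}\binom{b+j}{j}x^j(1-x)^{a-j}.
\]
The formula follows from $\binom{b+j}{j}=\sum_i\binom bi\binom ji$ and
$\sum_j\binom aj\binom ji x^j(1-x)^{a-j}=\binom ai x^i$.

The display also shows that $h^*(x)=(1-x)^a\,p\bigl(x/(1-x)\bigr)$ for $x\neq1$,
where
\[
p(v)=\frac1{b!}\,\frac{d^b}{dv^b}\bigl(v^b(1+v)^a\bigr).
\]
By Rolle's theorem $p$ has only real roots, and so the same holds for $h^*$. The
last assertion follows from Newton's inequalities.
\end{proof}

\section{Circuit-hyperplane relaxations}\label{sec:relax}

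If $H$ is both a circuit and a hyperplane of a matroid $M$, then adding $H$ to
the bases of $M$ gives a matroid $\widetilde M$
\cite[Proposition 1.5.14]{oxley}. We use Edmonds's theorem \cite{edmonds}: the
polytope $\mathscr{P}(M)$ consists of the $x\geq0$ with $|x|=\rk(M)$ and
$\sum_{i\in A}x_i\leq\rk(A)$ for every subset $A$ of the ground set. The
following is Ferroni's result, with his subdivision written in the coordinates of
Lemma~\ref{coordinates}.

\begin{prop}
If $M$ has rank $k$ and $n$ elements, then
$i(\widetilde M,t)=i(M,t)+D_{k,n}(t-1)$. Consequently, if $M$ is Ehrhart
positive, then so is $\widetilde M$.
\end{prop}

\begin{proof}
Label the elements so that $H=[k]$, and let $t\geq1$. Every point of
$t\mathscr{P}(\widetilde M)$ satisfies $y\geq0$, $z\geq0$ and $|y|=|z|$. The rank
functions of $M$ and $\widetilde M$ differ only at $H$. So such a point lies
outside $t\mathscr{P}(M)$ exactly when $x_1+\cdots+x_k>t(k-1)$, that is, when
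$|y|<t$.

Conversely, every nonnegative $(y,z)$ with $|y|=|z|<t$ lies in
$t\mathscr{P}(T_{k,n})$, and hence in $t\mathscr{P}(\widetilde M)$. Indeed,
$H\smallsetminus\{i\}$ is an independent set spanning the hyperplane $H$, so each
$(H\smallsetminus\{i\})\cup\{k+\ell\}$ is a basis of $M$.

The new lattice points are therefore the $(y,z)\in\N^k\times\N^c$ with
$|y|=|z|\leq t-1$, and there are $D_{k,n}(t-1)$ of them. Theorem~\ref{main} gives
the last assertion.
\end{proof}

\end{document}
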